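\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[round]{natbib}
\usepackage[margin=28truemm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\argmax}{\mathop{\rm arg\,max}\limits}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\cch}{cch}

\title{Consistent Social Choice Rules with Partial Responsibility:\\
One Characterization for Five Classical Bargaining Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that the Nash, Kalai-Smorodinsky, egalitarian, utilitarian, and relative utilitarian choice rules belong to one two-parameter class, and that this class is forced by axioms that all five satisfy. We work with Nash's convex bargaining problems and a variable population. The key axiom requires consistency across populations only when the relative abilities of the remaining individuals do not change. First, we obtain general representations that use no invariance axiom. In particular, on problems without level faces, we describe all weakly efficient, anonymous, and consistent rules, with no continuity assumption. Adding homogeneity leaves just two parameters, a degree of inequality aversion and a degree of responsibility for skills. Furthermore, if consistency is made conditional in Lensberg's four-axiom characterization of the Nash rule, the rule must maximize a power mean of ability-normalized utilities. No result assumes a social ordering, monotonicity, or any form of independence of irrelevant alternatives.
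\end{abstract}

\section{Introduction}

A planner who divides a resource among people with different skills has to answer two questions. How much total utility should be given up for the sake of equality? And how far should people be held responsible for their skills? The classical solutions of axiomatic bargaining theory give different answers, and each is usually defended by an axiom that its rivals violate.

Suppose that Carol and Dan share one unit of capital, and that a unit of capital yields four units of utility in Carol's hands and one in Dan's. The egalitarian rule gives $4/5$ units of utility to each. The utilitarian rule gives all the capital to Carol. The rules of \citet{nash} and \citet{ks} split the capital equally, and the relative utilitarian rule regards all divisions as equally good. A planner who is unsure which answer is right may prefer to commit only to principles on which these five rules agree. What freedom does she then have?

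This paper shows that she has essentially two numbers to choose. Following \citet{nakamuraA}, we call the highest utility that an individual can reach her ability. Nakamura characterized rules that hold individuals fully responsible, in the sense that each utility $x_i$ is divided by the ability $b_i$ before welfare is computed. He asked for a foundation of rules with partial responsibility, which use $x_i/b_i^p$ instead. We derive both this normalization and the welfare function to which it is applied.

Our main axiom concerns changes in the population. Consistency says that if some individuals leave with their assigned utilities, then the others have no reason to revise the outcome. It underlies the theorems of \citet{lensberg87,lensberg88}, but the Kalai-Smorodinsky (KS) and relative utilitarian rules violate it, because a departure can change the abilities of those who stay. Following an idea of \citet{driesenA}, we impose it only when their relative abilities are unchanged. All five rules satisfy this \textit{conditional consistency}, provided that utilitarian ties are broken suitably.

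First, we find what conditional consistency implies together with efficiency, anonymity, and a weak form of continuity. The rule is egalitarian except within certain bands of utility levels. Within a band, it either maximizes a weighted sum of concave transforms of utilities or follows a monotone path, and abilities can enter only through a power $b_i^q$. Under unconditional consistency, no continuity axiom is needed.

By adding homogeneity, we obtain the main result. The rule either maximizes
\[
\sum_{i} b_i^{\,q}\,\frac{x_i^{1-\eta}}{1-\eta}
\]
for some $\eta\geq 0$ and $q\in\R$, with a logarithm at $\eta=1$, or it is the limiting case in which utilities are proportional to $b_i^p$. The two parameters express \textbf{\textit{inequality aversion}} and \textbf{\textit{responsibility for skills}}, and all five classical rules are members of this class.

Furthermore, we determine how much of the uniqueness of the Nash rule in \citet{lensberg88} is due to consistency being unconditional. If his other three axioms are kept and consistency is made conditional, the Nash rule becomes one point in a one-parameter class that runs from the relative utilitarian rule to the lexicographic KS rule.

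All the results rest on one lemma, which shows that efficiency, anonymity, and conditional consistency imply a strong version of the weak axiom of revealed preference. This is why we need neither Nash's independence of irrelevant alternatives (IIA) nor any restricted version of it.

Section \ref{sec_model} describes the model. Section \ref{sec_bands} gives the general representations, and Section \ref{sec_main} characterizes the two-parameter class. Section \ref{sec_special} treats full responsibility and no responsibility, and Section \ref{sec_comp} locates the Nash and KS rules in the class. Sections \ref{sec_lit} and \ref{sec_disc} discuss earlier work and remaining questions. The Appendix contains the proofs.

\section{The Social Choice Problem}
\label{sec_model}

A \textit{population} is a nonempty finite set $N\subset\{1,2,\ldots\}$. A \textit{problem} for $N$ is a set $X\subset\R^N_+$ with the following properties:\footnote{For vectors, $x\geq y$ and $x\gg y$ denote weak and strict inequality in every coordinate. Products and powers of vectors are taken coordinatewise. We write $x_M$ for the restriction of $x$ to $M$, $\one$ for a vector of ones, and $\one_j$ for the $j$-th unit vector. Two vectors or functions are \textit{comparable} if one is weakly greater than the other everywhere.}
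\begin{itemize}
\item $X$ is compact, convex, and comprehensive (if $x\in X$ and $\zero\leq y\leq x$, then $y\in X$).
\item $X$ contains a vector $x\gg\zero$.
\end{itemize}
A \textit{choice rule} $F$ selects one vector $F(X)\in X$ in every problem for every population. We write $\cch A$ for the smallest convex and comprehensive set containing $A$. Let
\[
b_i(X)=\max_{x\in X}x_i\qquad\text{and}\qquad g(X)=\max\{s\mid s\one\in X\}.
\]
Thus $b_i(X)$ is the \textit{ability} of individual $i$, and $g(X)$ is the highest utility that can be guaranteed to everyone.

A vector $x\in X$ is \textit{efficient} if no other $y\in X$ satisfies $y\geq x$, and \textit{weakly efficient} if no $y\in X$ satisfies $y\gg x$. A problem is \textit{non-level} if these two notions coincide in it. It is \textit{strictly convex} if the midpoint of two distinct feasible vectors is never weakly efficient. Strictly convex problems are non-level.

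The \textit{Nash rule} maximizes $\prod_i x_i$. A \textit{utilitarian rule} selects a maximizer of $\sum_i x_i$, and a \textit{relative utilitarian rule} selects a maximizer of $\sum_i x_i/b_i(X)$. For $p\in\R$, the \textit{proportional rule with exponent $p$} selects the largest feasible multiple of $b(X)^p$. It is the \textit{egalitarian rule} of \citet{kalai} if $p=0$ and the \textit{KS rule} if $p=1$. Its \textit{lexicographic version} maximizes the smallest of the numbers $x_i/b_i(X)^p$, then the second smallest, and so on (cf.\ \citealp{imai}). By convexity this determines a unique vector. The two versions agree on non-level problems.

\section{Consistency and Band Representations}
\label{sec_bands}

We begin with the usual requirements of efficiency and impartiality.

\begin{description}
\item[Strong Pareto.] $F(X)$ is efficient in $X$ for every problem $X$.
\item[Weak Pareto.] $F(X)$ is weakly efficient in $X$ for every problem $X$.
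\item[Anonymity.] If $Y$ is obtained from $X$ by a bijective renaming of the individuals, then $F(Y)$ is obtained from $F(X)$ by the same renaming.
\end{description}

Next, let $X$ be a problem for $N$, let $x\in X$, and let $M\subset N$ be nonempty. If the individuals outside $M$ leave with their utilities in $x$, the options of the others are
\[
X^x_M=\{z\in\R^M_+\mid (z,x_{N\setminus M})\in X\}.
\]
The following axiom says that none of them loses when the rule is applied again.

\begin{description}
\item[Consistency.] If $x=F(X)$ and $X^x_M$ is a problem, then $F(X^x_M)\geq x_M$.
\end{description}

The inequality, which is due to \citet{thomson84}, accommodates rules that are only weakly efficient. Under \textit{strong Pareto} it holds with equality, and the axiom is the multilateral stability of \citet{lensberg88}.

A planner who cares about abilities has good reason to revise her choice if the departure alters the relative abilities within $M$. The next axiom exempts these cases.

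\begin{description}
\item[Conditional Consistency.] If $x=F(X)$, $X^x_M$ is a problem, and $b(X^x_M)$ is proportional to $b_M(X)$, then $F(X^x_M)\geq x_M$.
\end{description}

We use two continuity axioms. Utilitarian rules satisfy only the second.

\begin{description}
\item[Continuity.] If problems $X^k$ converge to a problem $X$ for the same population in the Hausdorff metric, then $F(X^k)\to F(X)$.
\item[Weak Continuity.] The same holds whenever $X$ is strictly convex.
\end{description}

A \textit{band} is an open interval $(c,c')$ with $0\leq c<c'\leq\infty$, equipped with an exponent $q\in\R$ and one function. In an \textit{additive band}, this is a concave and strictly increasing function $u:(c,c')\to\R$. We extend $u$ to finite endpoints by taking limits, so that $u(c)=-\infty$ is possible. In a \textit{path band}, it is a continuous and nondecreasing function $h$ from $[0,\infty]$ onto $[c,c']$. A \textit{band system} is a possibly empty collection of pairwise disjoint bands.

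A choice rule $F$ is \textbf{\textit{represented by a band system}} if the following holds for every population $N$ and every non-level problem $X$ for $N$:
\begin{itemize}
\item If $g(X)$ lies in no band, then $F(X)=g(X)\one$.
\item If $g(X)$ lies in an additive band $(c,c')$, then
\begin{equation}
\label{eq_add}
F(X)\in\argmax_{x\in X\cap[c,c']^N}\ \sum_{i\in N}b_i(X)^q\,u(x_i).
\end{equation}
\item If $g(X)$ lies in a path band, then $F(X)$ is the largest feasible vector of the form
\begin{equation}
\label{eq_path}
\big(h(t\,b_i(X)^q)\big)_{i\in N},\qquad t\geq0.
\end{equation}
\end{itemize}
A band system determines the outcome uniquely in every strictly convex problem.

\begin{theorem}
\label{thm_bands}
If a choice rule satisfies \textit{weak Pareto}, \textit{anonymity}, \textit{conditional consistency}, and \textit{weak continuity}, then it is represented by a band system. Conversely, every band system represents a choice rule that satisfies these axioms.
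\end{theorem}

If consistency is unconditional, three axioms suffice.

\begin{theorem}
\label{thm_cons}
If a choice rule satisfies \textit{weak Pareto}, \textit{anonymity}, and \textit{consistency}, then it is represented by a band system in which every band is additive and has $q=0$. Conversely, every such band system represents a choice rule that satisfies these axioms.
\end{theorem}

The egalitarian rule has no bands. The Nash and utilitarian rules have the single band $(0,\infty)$, with $u(s)=\log s$ and $u(s)=s$, respectively. The single band $(1,\infty)$ with $u(s)=s$ describes a planner who equalizes utilities when a minimum standard cannot be met, and otherwise maximizes their sum subject to that standard. Theorem \ref{thm_cons} says that switching at fixed utility levels is the only consistent way of combining egalitarianism with the maximization of an additive welfare function.

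\section{The Isoelastic Choice Rules}
\label{sec_main}

The bands refer to absolute utility levels. The next axiom denies any significance to the common unit in which utilities are measured.

\begin{description}
\item[Homogeneity.] $F(tX)=tF(X)$ for every problem $X$ and every $t>0$.
\end{description}

Let $u_\eta(s)=s^{1-\eta}/(1-\eta)$ for $\eta\neq1$, and let $u_1(s)=\log s$. We call $F$ an \textbf{\textit{isoelastic choice rule}} with parameters $(\eta,q)\in[0,\infty)\times\R$ if for every problem $X$,
\begin{equation}
\label{eq_iso}
F(X)\in\argmax_{x\in X}\ \sum_{i\in N}b_i(X)^q\,u_\eta(x_i).
\end{equation}
The maximizer is unique if $\eta>0$ or if $X$ is strictly convex.

\begin{theorem}
\label{thm_main}
(i) A choice rule satisfies \textit{weak Pareto}, \textit{anonymity}, \textit{conditional consistency}, \textit{homogeneity}, and \textit{continuity} if and only if it is an isoelastic rule with $\eta>0$ or a proportional rule.

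(ii) If \textit{continuity} is replaced by \textit{weak continuity}, then the rule agrees on all non-level problems with an isoelastic rule with $\eta\geq0$ or with a proportional rule. Every value of $(\eta,q)$ and of $p$ occurs.
\end{theorem}

The Appendix also shows that the five axioms in part (i) are independent.

To interpret the parameters, let $\eta\neq1$ and write $q=p(\eta-1)$. The objective in \eqref{eq_iso} then equals
\begin{equation}
\label{eq_partial}
\sum_{i\in N}u_\eta\!\left(\frac{x_i}{b_i(X)^p}\right).
\end{equation}
The planner first discounts each utility by a power of the ability, and $p$ measures how far she holds individuals \textbf{responsible}. She then maximizes a power mean of the discounted utilities, and $\eta$ measures her \textbf{inequality aversion}. As $\eta\to\infty$, the power mean tends to the minimum, so we regard the proportional rules as the case $\eta=\infty$. Formula \eqref{eq_partial} places the classical rules as follows.

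\begin{center}
\begin{tabular}{c|ccc}
 & $\eta=0$ & $\eta=1$ & $\eta=\infty$\\ \hline
$p=0$ & utilitarian & Nash & egalitarian\\
$p=1$ & relative utilitarian & Nash & KS
\end{tabular}
\end{center}

Expression \eqref{eq_partial} has the form suggested in the final section of \citet{nakamuraA}. The axioms admit just one further group of rules, those with $\eta=1$ and $q\neq0$. These maximize a Nash product in which the bargaining power of $i$ is $b_i(X)^q$. The axioms do not confine $p$ to $[0,1]$.

\section{Special Cases}
\label{sec_special}

The two rows of the table can be obtained on all problems with no continuity axiom.

\subsection{Full Responsibility}

Full responsibility is expressed by the following strengthening of \textit{homogeneity}.

\begin{description}
\item[Scale Invariance.] $F(aX)=aF(X)$ for every problem $X$ for $N$ and every $a\in\R^N_{++}$.
\end{description}

\begin{theorem}
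\label{thm_si}
If $F$ satisfies \textit{strong Pareto}, \textit{anonymity}, \textit{conditional consistency}, and \textit{scale invariance}, then one of the following holds:
\begin{enumerate}
\item[(i)] For some $\eta\in(0,\infty)$, $F(X)$ maximizes $\sum_i u_\eta(x_i/b_i(X))$ in every problem $X$.
\item[(ii)] $F$ is the lexicographic KS rule.
\item[(iii)] $F$ is a relative utilitarian rule.
\end{enumerate}
All the rules in (i) and (ii), and some in (iii), satisfy the axioms. A choice rule satisfies the four axioms and always gives everyone a positive utility if and only if it is of type (i) or (ii).
\end{theorem}

\subsection{No Responsibility}

Unconditional consistency leads to the other row.

\begin{proposition}
\label{prop_none}
If $F$ satisfies \textit{strong Pareto}, \textit{anonymity}, \textit{consistency}, and \textit{homogeneity}, then it is an isoelastic rule with $q=0$ or the lexicographic egalitarian rule. These rules satisfy the axioms, provided that ties are broken suitably when $\eta=0$.
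\end{proposition}

\section{Comparison with the Nash and Kalai-Smorodinsky Choice Rules}
\label{sec_comp}

\citet{lensberg88} proved that only the Nash rule satisfies \textit{strong Pareto}, \textit{anonymity}, \textit{consistency}, and \textit{scale invariance}. His theorem follows from ours and gains a simple explanation. Within the isoelastic class, \textit{scale invariance} requires $q=\eta-1$, while \textit{consistency} requires $q=0$. These two lines meet only at the Nash rule. Among the proportional rules, the two axioms require $p=1$ and $p=0$, respectively, and are incompatible.

The two ends of the class in Theorem \ref{thm_si} are singled out by an axiom of \citet{nakamuraA}, which we state for single-valued rules.

\begin{description}
\item[Equal Addition Independence for Equal-Able Individuals (EAI).] If all individuals have the same ability in $X$, then $F(\cch(X+s\one))=F(X)+s\one$ for every $s>0$.
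\end{description}

\begin{proposition}
\label{prop_ends}
A choice rule that satisfies the four axioms of Theorem \ref{thm_si} and \textit{equal addition independence for EAI} is the lexicographic KS rule or a relative utilitarian rule. Both cases occur.
\end{proposition}

With a fixed population, Nakamura's relative fair rules offer many compromises between these two extremes that respect equal additions. Proposition \ref{prop_ends} shows that no efficient and anonymous compromise of this kind is conditionally consistent.

\section{Related Literature}
\label{sec_lit}

The closest results are those on consistency in bargaining, collected in \citet{tl}. \citet{lensberg87} showed that strong efficiency, continuity, and bilateral consistency imply the maximization of an additively separable function. He did not need anonymity, but his axioms exclude the egalitarian, utilitarian, KS, and relative utilitarian rules. Theorem \ref{thm_cons} uses anonymity to remove continuity and to weaken efficiency, and Theorem \ref{thm_bands} also weakens consistency. Characterizations of egalitarian-type rules by consistency have relied on monotonicity axioms (\citealp{thomson84,tl,driesenB}). The idea of conditioning consistency on the change in abilities, and the name, are due to \citet{driesenA}. He used a bilateral version, along with further axioms, to characterize weighted lexicographic KS rules.

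Several parts of our class have appeared before. Power means are familiar as the separable and homogeneous welfare orderings (\citealp{roberts,moulin}). \citet{hq} gave separate axiomatizations of CES bargaining solutions and of normalized CES solutions, whose symmetric members correspond to $p=0$ and $p=1$. \citet{kmr} characterized proportional rules, the case $\eta=\infty$, among solutions that depend only on ratios of abilities. What is new here is that one list of axioms yields the whole class, without assuming an ordering, a normalization, or proportionality.

Another line of work replaces IIA by versions restricted to problems with equal or unchanged abilities. On non-convex problems, \citet{nakamuraA,nakamuraB} used such an axiom to obtain infinite-dimensional classes that contain both the Nash rule and a maximin version of the KS rule, and \citet{peitler} used one to characterize the relative utilitarian rule. Nakamura elicits the planner's ordering from problems generated by two utility vectors and their permutations. These problems are in general not convex, and on convex problems even the full IIA does not guarantee an ordering (\citealp{pw}). Since we use convex problems and a variable population, our theorems do not formally contain these results.

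Two ingredients of the proofs have well-known sources. Embedding a problem in a larger one with a cyclic symmetry is the method of \citet{lensberg88}. Our construction differs in that it extracts one common reduced problem from two unrelated problems, and it does not use scale invariance. The ordered family of standards in the Appendix is modeled on the parametric representation of claims rules by \citet{young}.

\section{Discussion}
\label{sec_disc}

We have shown that conditional consistency gives efficient and anonymous rules a band structure (Theorems \ref{thm_bands} and \ref{thm_cons}). Under homogeneity, the disagreement among the five classical rules reduces to the choice of two parameters (Theorem \ref{thm_main}), and under scale invariance only inequality aversion remains (Theorem \ref{thm_si}). Three questions are left open.

\begin{itemize}
\item We have not classified the ways of breaking ties in \eqref{eq_add} and, for $\eta=0$, in \eqref{eq_iso}. Theorems \ref{thm_bands}, \ref{thm_cons}, and \ref{thm_main}(ii) are also silent on level problems. Some freedom remains there, as the two versions of the egalitarian rule show.
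\item The proofs use arbitrarily large populations. We do not know which further axioms would give the same class when the population is bounded.
\item Anonymity is essential to our key lemma. Without it, individual weights and priority orders appear, and a classification would need a different argument.
\end{itemize}

\appendix
\section{Appendix: Proofs of the Results}

Except in the converse parts and the examples, $F$ satisfies \textit{weak Pareto}, \textit{anonymity}, and \textit{conditional consistency}. By \textit{anonymity}, any finite set can serve as a population. We call a problem $X$ \textit{regular} if $X$ is non-level or $F$ satisfies \textit{strong Pareto}. In either case $F(X)$ is efficient.

\subsection{A Revealed Preference Lemma}

Let $X$ be a problem for $N$, $x\in X$, and $M\subset N$. A vector $d\in\R^M$ is \textit{inward for $X$ at $x$} if there are $\varepsilon>0$ and $z\in X^x_M$ with $z\gg\zero$ and $z\gg x_M+\varepsilon d$. Mixing $z$ with $x_M$ shows that every smaller $\varepsilon>0$ then works too. The inward vectors form an open cone. If $d$ is inward, then so are $-x_M$ and every $d'\leq d$. If $x$ is efficient, then $\zero$ is not inward.

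\begin{lem}
\label{lem_key}
Let $X$ and $Y$ be regular problems, $x=F(X)$, and $y=F(Y)$. Let $M$ be a nonempty set of individuals present in both problems such that $b_M(X)$ and $b_M(Y)$ are proportional. Let $m\in\R^M_{++}$ and $d=m(y_M-x_M)$. Then it is impossible that $d$ is inward for $X$ at $x$ and $-d$ is inward for $Y$ at $y$. Under \textit{consistency}, this holds without proportionality.
\end{lem}

\begin{proof}
Suppose that both vectors are inward. Then $x_M\neq y_M$. Let $a$ be the coordinatewise maximum of $b_M(X)$ and $b_M(Y)$. The vector $-mx_M\leq-(\min_i m_i)x_M$ is inward for $X$ at $x$, and likewise $-my_M$ is inward for $Y$ at $y$. Since inward vectors form open cones, we can make $m$ rational and then multiply it by a large integer. We may therefore assume that $m$ is an integer vector and that
\begin{equation}
\label{eq_in}
\begin{aligned}
&d+2a\ \text{ and }\ {-mx_M}+2a\ \text{ are inward for $X$ at $x$},\\
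&{-d}+2a\ \text{ and }\ {-my_M}+2a\ \text{ are inward for $Y$ at $y$}.
\end{aligned}
\end{equation}

\medskip\noindent
\textbf{Step 1. A common problem $Z$.}

Let $n=\sum_i m_i$ and $D=\{1,\ldots,n\}$, and let $\iota:D\to M$ take each value $i$ exactly $m_i$ times. For a vector $z$ defined on $M$, write $z^D=(z_{\iota(j)})_{j\in D}$. Define
\[
V=\{y^D\}\cup\{a_{\iota(j)}\one_j\mid j\in D\},\qquad Z=\cch(\{x^D\}\cup V).
\]
Then $Z$ is a problem with $b(Z)=a^D$. We shall prove that $F(Z)=x^D$. The definition of $Z$ and condition \eqref{eq_in} are symmetric in $X$ and $Y$, so the same proof gives $F(Z)=y^D$, a contradiction.

\medskip\noindent
\textbf{Step 2. A large problem $U$.}

Let $N$ be the population of $X$, and let $\ell\geq1$ satisfy $a=\ell\,b_M(X)$. (Without proportionality, put $\ell=1$ and ignore all statements about abilities below.) Let $k>2^{n+1}$, and consider the population $N\times\Z_k$, where $\Z_k$ is the set of integers modulo $k$. We call $N\times\{t\}$ \textit{row} $t$. For $w\in\R^N$, let $\bar w$ be the vector all of whose rows equal $w$, and let $X^{\times k}$ be the set of vectors all of whose rows lie in $X$.

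Let $A=\{2^j\mid j\in D\}\subset\Z_k$. The differences $2^j-2^{j'}$ with $j\neq j'$ are nonzero and pairwise distinct modulo $k$. Hence
\begin{equation}
\label{eq_sidon}
|A\cap(A+s)|\leq1\qquad\text{for all }s\neq0.
\end{equation}
For $z\in\R^D_+$ and $s\in\Z_k$, let $[z]_s$ be the vector that gives $z_j$ to individual $(\iota(j),2^j+s)$ for each $j\in D$ and agrees with $\bar x$ elsewhere. The \textit{special points} are the vectors $[z]_s$ with $z\in V$ and $s\in\Z_k$, and the vectors $\ell\,b_i(X)\one_{(i,t)}$ with $(i,t)\in N\times\Z_k$. Let
\[
U=\cch\big(X^{\times k}\cup\{\text{special points}\}\big).
\]
This problem is invariant under cyclic shifts of the rows, and $b_{(i,t)}(U)=\ell\,b_i(X)$. Each element of $U$ lies weakly below a convex combination of one element of $X^{\times k}$ and the special points. We call such a combination a \textit{cover} of the element.

We claim that for large $k$, the average over the rows in $R$ of a special point is an inefficient element of $X$ in each of the following cases:
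\begin{enumerate}
\item[(a)] $R=\Z_k\setminus\{0\}$;
\item[(b)] $R=\Z_k\setminus A$, and the special point is not of the form $[z]_0$.
\end{enumerate}
For $\ell\,b_i(X)\one_{(i,t)}$, this holds as soon as $|R|>\ell$. Consider $[z]_s$. In both cases $R$ omits at most one row of $A+s$; in case (b) this is \eqref{eq_sidon}. The average equals $x$ outside $M$ and equals $x_M+\delta/|R|$ on $M$, where
\[
\delta=\sum_{j\in D:\ 2^j+s\in R}(z_j-x_{\iota(j)})\one_{\iota(j)}.
\]
At most one $j$ is missing from this sum. Therefore $\delta\leq d+2a$ if $z=y^D$, and $\delta\leq-mx_M+2a$ for the other $z\in V$. The claim now follows from \eqref{eq_in}. We fix such a $k$.

We shall repeatedly use the following fact: if a convex combination of elements of $X$ is weakly above an efficient vector, then it puts no weight on inefficient elements.

\medskip\noindent
\textbf{Step 3. $F(U)=\bar x$, and $\bar x$ is efficient in $U$.}

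By \textit{anonymity}, $F(U)=\bar w$ for some $w$. Averaging a cover of $\bar w$ as in (a) shows that $w\in X$. Since $X^{\times k}\subset U$, the vector $w$ is weakly efficient in $X$, and it is efficient under \textit{strong Pareto}. As $X$ is regular, $w$ is efficient.

Take any element of $U$ whose rows other than row $0$ are all weakly above $w$. By (a) and the fact above, its covers put no weight on special points, so it belongs to $X^{\times k}$. It follows that $\bar w$ is efficient in $U$, and that the reduced problem of $U$ at $\bar w$ for row $0$ is exactly $X$. The abilities in $X$ are proportional to those of row $0$ in $U$. Thus \textit{conditional consistency} gives $x=F(X)\geq w$, and so $w=x$.

\medskip\noindent
\textbf{Step 4. $F(Z)=x^D$.}

Identify $D$ with the group $D_0=\{(\iota(j),2^j)\mid j\in D\}$. The reduced problem of $U$ at $\bar x$ for $D_0$ is $\{z\mid[z]_0\in U\}$. It contains $x^D$ and $V$, and hence it contains $Z$.

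Conversely, let $[z]_0\in U$. Its rows outside $A$ all equal $x$. By (b), the only special points with positive weight in a cover are of the form $[\,\cdot\,]_0$. Hence
\[
[z]_0\leq\gamma\xi+(1-\gamma)[z']_0\qquad\text{for some }\gamma\in[0,1],\ \xi\in X^{\times k},\ z'\in Z.
\]
If $\gamma>0$, then $\xi\geq\bar x$ outside $D_0$. Each row contains at most one member of $D_0$ and $x$ is efficient, so $\xi\leq\bar x$ on $D_0$. For every $\gamma$, therefore, $z\leq\gamma x^D+(1-\gamma)z'$, and $z\in Z$.

The reduced problem is thus $Z$, and $b(Z)=a^D=b_{D_0}(U)$. By \textit{conditional consistency}, $F(Z)\geq x^D$. Equality holds because $\bar x$ is efficient in $U$.
\end{proof}

\subsection{Observations and Standards}

We next record the behavior of $F$ on certain smooth problems. A \textit{type} is a pair $\theta=(\alpha,\beta)\in\R^2$. A \textit{test problem} is a non-level problem $Y$, together with a type $(\alpha_j,\beta_j)$ for each individual $j$, such that
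\begin{itemize}
\item $b(Y)$ is proportional to $(e^{\beta_j})_j$;
\item near $y=F(Y)$, the set $Y$ coincides with $\{z\geq\zero\mid G(z)\leq G(y)\}$ for a smooth function $G$ whose gradient at $y$ is a positive multiple of the \textit{price vector} $\pi=(e^{-\alpha_j}y_j)_j$.
\end{itemize}
In a test problem, $d\in\R^M$ is inward at $y$ whenever $\pi_M\cdot d<0$ and $y_M+\varepsilon d\geq\zero$ for small $\varepsilon>0$. Indeed, $\pi_M\cdot(d+\gamma\one)<0$ for some $\gamma>0$, and then $y_M+\varepsilon(d+\gamma\one)\in Y^y_M$ for small $\varepsilon$.

For example, for $s>0$ and $\beta\in\R$, the set
\[
E(s,\beta)=\{z\in\R^2_+\mid z_1^2+e^{-2\beta}z_2^2\leq2s^2\}
\]
is a test problem with types $(0,0)$ and $(2\beta,\beta)$. By \textit{weak Pareto} and \textit{anonymity}, $F(E(s,0))=(s,s)$.

An \textit{observation} on a nonempty finite set $\Theta$ of types is a function $z:\Theta\to\R_+$ that is identically zero or has the following property: some test problem contains, for each $\theta\in\Theta$, an individual of type $\theta$ who receives $z(\theta)$. Restrictions of observations are observations. So are translates, because adding one vector to all types preserves the definition of a test problem.

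\begin{lem}
\label{lem_obs}
(i) Any two observations on $\Theta$ are comparable. For each $r\geq0$, exactly one of them satisfies $\sum_{(\alpha,\beta)\in\Theta}e^{-\alpha}z(\alpha,\beta)^2=r$, and it is continuous and nondecreasing in $r$. For $r>0$, it arises from test problems with arbitrarily many individuals of each type $\theta$, all of whom receive $z(\theta)$.

(ii) Let $\theta=(\alpha,\beta)$ and $\theta'=(\alpha',\beta')$ with $\alpha\leq\alpha'$. If $\beta=\beta'$, or if $F$ satisfies \textit{consistency}, then every observation on $\{\theta,\theta'\}$ satisfies
\begin{equation}
\label{eq_lip}
z(\theta)\leq z(\theta')\leq e^{\alpha'-\alpha}z(\theta).
\end{equation}
\end{lem}

\begin{proof}
Consider two test problems with outcomes $x,y$ and price vectors $\pi,\pi'$, in which individuals $1$ and $2$ have the same ratio of abilities. (Under \textit{consistency}, the ratios may differ.) We claim that
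\begin{equation}
\label{eq_pair}
x_1>y_1\ \text{ and }\ x_2<y_2\quad\Longrightarrow\quad\pi_1\pi'_2\leq\pi_2\pi'_1.
\end{equation}
Otherwise there is $t>0$ with $\pi_2<t\pi_1$ and $t\pi'_1<\pi'_2$. For $M=\{1,2\}$, the vector $d=(-t,1)$ has the form $m(y_M-x_M)$ with $m\gg\zero$, and $\pi_M\cdot d<0<\pi'_M\cdot d$. This contradicts Lemma \ref{lem_key}.

(i) If individuals $1$ and $2$ have the same types in both problems, the conclusion of \eqref{eq_pair} reads $x_1y_2\leq x_2y_1$, which contradicts its premise. Hence observations on $\Theta$ are comparable, and there is at most one for each $r$.

For existence, let $r>0$, take $n$ individuals of each type in $\Theta$, and write $\hat z_\theta$ for the mean utility of type $\theta$ in $z$. Let $Y$ consist of all $z\geq\zero$ such that
\[
\sum_{\theta=(\alpha,\beta)\in\Theta}e^{-\alpha}\hat z_\theta^{\,2}\leq r\qquad\text{and}\qquad\sum_j e^{-2\beta_j}z_j^2\leq n^{4/3}.
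\]
Both left-hand sides are convex and strictly increasing, so $Y$ is a non-level problem. For large $n$,
\[
b_j(Y)=\min\{n\sqrt{re^{\alpha_j}},\ n^{2/3}e^{\beta_j}\}=n^{2/3}e^{\beta_j}.
\]
By \textit{anonymity}, $F(Y)$ treats individuals of the same type equally. The first constraint then bounds the left-hand side of the second by $nr\max_\Theta e^{\alpha-2\beta}$. So for large $n$ the second constraint is slack at $F(Y)$, and by \textit{weak Pareto} the first binds. Thus $Y$ is a test problem and gives the required observation.

By comparability, each term $e^{-\alpha}z(\theta)^2$ is nondecreasing in $r$. Since the terms add up to $r$, each is continuous in $r$.

(ii) Suppose that the two individuals receive different utilities. Apply \eqref{eq_pair} with $E(s,0)$ as the second problem, where $s$ lies strictly between these utilities. It shows that the individual with the higher utility has the weakly lower price. This rules out $z(\theta)>z(\theta')$, and if $z(\theta)<z(\theta')$ it gives $e^{-\alpha'}z(\theta')\leq e^{-\alpha}z(\theta)$.
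\end{proof}

By part (i), the observations on $\Theta$ form a continuous unbounded path that starts at zero. Therefore they have the following \textit{exit property}: given finitely many constraints $z(\theta)\leq s$ with $s>0$, some observation satisfies all of them, and at least one with equality.

We call a function $\lambda:\R^2\to[0,\infty]$ a \textit{standard} if it is comparable with every observation on the domain of that observation. Translates and pointwise limits of standards are standards.

\begin{lem}
\label{lem_std}
(i) Any two standards are comparable.

(ii) For every $s\in(0,\infty)$, some standard satisfies $\lambda(\zero)=s$.

(iii) Standards satisfy \eqref{eq_lip} under the same conditions as observations. In particular, under \textit{consistency} they do not depend on $\beta$.

(iv) Under \textit{weak continuity}, \textit{scale invariance}, or \textit{consistency}, every standard is continuous.
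\end{lem}

\begin{proof}
(i) Suppose that $\lambda(\theta)<s<\lambda'(\theta)$ and $\lambda'(\theta')<s'<\lambda(\theta')$. Apply the exit property to $z(\theta)\leq s$ and $z(\theta')\leq s'$. If the first constraint binds, $z$ is not comparable with $\lambda$. If the second binds, $z$ is not comparable with $\lambda'$.

(ii) Let $\lambda(\theta)$ be the supremum of $z(\theta)$ over all observations $z$ on $\{\zero,\theta\}$ with $z(\zero)<s$. Then $\lambda(\zero)=s$. If $\lambda$ is not a standard, some observation $y$ satisfies $y(\theta)<\lambda(\theta)$ and $y(\theta')>\lambda(\theta')$. By the definition of $\lambda(\theta)$, there are an observation $x$ and numbers $s_0,s_1,s_2$ with
\[
x(\zero)<s_0<s,\qquad y(\theta)<s_1<x(\theta),\qquad\lambda(\theta')<s_2<y(\theta').
\]
Apply the exit property to $z(\zero)\leq s_0$, $z(\theta)\leq s_1$, and $z(\theta')\leq s_2$. If the first constraint binds, $z$ and $x$ are not comparable on $\{\zero,\theta\}$. If the second binds, $z$ and $y$ are not comparable on $\{\theta,\theta'\}$. If the third binds, the definition of $\lambda(\theta')$ is violated.

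(iii) Let $K=e^{\alpha'-\alpha}$. By Lemma \ref{lem_obs}, $z(\theta)$ takes every value in $\R_+$ as $z$ ranges over the observations on $\{\theta,\theta'\}$. If $\lambda(\theta')<\lambda(\theta)$, choose $z(\theta)$ strictly between these values. If $\lambda(\theta')>K\lambda(\theta)$, choose $z(\theta)$ strictly between $\lambda(\theta)$ and $\lambda(\theta')/K$. In both cases \eqref{eq_lip} shows that $z$ is not comparable with $\lambda$.

(iv) Under \textit{consistency}, this follows from (iii). Under either of the other two axioms, $F(E(s,\beta))\to(s,s)$ as $\beta\to0$. For any type $\theta$ and $\beta\neq0$, the vector $F(E(s,\beta))$ is an observation on $\{\theta,\theta+(2\beta,\beta)\}$. Comparing it with $\lambda$ gives
\[
\liminf_{\beta\to0}\lambda(\theta+(2\beta,\beta))\geq s\ \text{ if }s<\lambda(\theta),\qquad
\limsup_{\beta\to0}\lambda(\theta+(2\beta,\beta))\leq s\ \text{ if }s>\lambda(\theta).
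\]
Hence $\lambda(\theta+(2\beta,\beta))\to\lambda(\theta)$. By (iii), $\lambda(\theta+(\alpha,\beta))$ is within a factor $e^{|\alpha-2\beta|}$ of $\lambda(\theta+(2\beta,\beta))$. So $\lambda$ is continuous at $\theta$.
\end{proof}

The next two lemmas show that standards constrain the outcome in arbitrary regular problems.

\begin{lem}
\label{lem_test}
Let $X$ be a regular problem for $N$, $x=F(X)$, $M\subset N$, and let $\lambda$ be a standard. Choose $\alpha_i\in\R$ for $i\in M$, and suppose that each $y_i=\lambda(\alpha_i,\log b_i(X))$ is finite. If $m\in\R^M_{++}$ and $d=m(y-x_M)$ is inward for $X$ at $x$, then $\sum_{i\in M}e^{-\alpha_i}y_id_i\leq0$.
\end{lem}

\begin{proof}
Suppose that the sum is positive, so that $y\neq\zero$. Let $\Theta$ be the set of types $\theta_i=(\alpha_i,\log b_i(X))$. The observation on $\Theta$ with $r=\sum_\Theta e^{-\alpha}\lambda(\theta)^2$ is comparable with $\lambda$, so it equals $\lambda$ on $\Theta$. By Lemma \ref{lem_obs}(i) and \textit{anonymity}, there is a test problem $Y$ in which each $i\in M$ has type $\theta_i$ and receives $y_i$. Then $b_M(Y)$ is proportional to $b_M(X)$, and $-d$ is inward for $Y$ at $F(Y)$. This contradicts Lemma \ref{lem_key}.
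\end{proof}

\begin{lem}
\label{lem_use}
Let $X$ be a problem for $N$, $x=F(X)$, $b=b(X)$, and let $\lambda$ be a standard.

(i) Suppose that $X$ is non-level, that $\lambda$ does not depend on $\alpha$, and that $y=(\lambda(0,\log b_i))_{i\in N}$ is finite. Then $x$ and $y$ are comparable.

(ii) Suppose that $\lambda(\alpha,\beta)=\zeta(\alpha+q\beta)$, where $\zeta$ is continuous with $c=\inf\zeta<c'=\sup\zeta$. For $s\in(c,c')$, let $\tau(s)=\min\{\tau\mid\zeta(\tau)=s\}$ and $\mu(s)=se^{-\tau(s)}$. Then an indefinite integral $u$ of $\mu$ is concave and strictly increasing. If $X$ is regular, $g(X)\in(c,c')$, and $x\in[c,c']^N$, then \eqref{eq_add} holds.
\end{lem}

\begin{proof}
(i) Suppose that $x_i<y_i$ and $x_j>y_j$, and let $M=\{i,j\}$. Since $X$ is non-level, $x-\varepsilon\one_j$ is not weakly efficient for small $\varepsilon>0$. Hence $-\one_j\in\R^M$ is inward, and so is $d=\gamma\one_i-\one_j$ for small $\gamma>0$. This vector has the form $m(y_M-x_M)$ with $m\gg\zero$. Lemma \ref{lem_test} with $\alpha_j=0$ gives $e^{-\alpha_i}y_i\gamma\leq y_j$ for every $\alpha_i\in\R$, which is impossible since $y_i>0$.

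(ii) By Lemma \ref{lem_std}(iii), $\zeta(\tau)$ is nondecreasing and $\zeta(\tau)e^{-\tau}$ is nonincreasing. So $\mu$ is positive and nonincreasing, which proves the first assertion.

Let $W(z)=\sum_i b_i^qu(z_i)$. Take $z\in X\cap(c,c')^N$ that is not weakly efficient, and let $y=x+t(z-x)$ with $0<t<1$. Then $y\in(c,c')^N$ and $y-x$ is inward. Lemma \ref{lem_test} with $M=N$ and $\alpha_i=\tau(y_i)-q\log b_i$ gives
\[
\sum_{i\in N}b_i^q\mu(y_i)(y_i-x_i)\leq0.
\]
The vector $(b_i^q\mu(y_i))_i$ is a supergradient of $W$ at $y$, and $z-y$ is a positive multiple of $y-x$. Hence $W(z)\leq W(y)$. Since $W$ is continuous as a map into $[-\infty,\infty)$, letting $t\to0$ gives $W(z)\leq W(x)$. Every element of $X\cap[c,c']^N$ is a limit of such vectors $z$, as one sees by mixing it with $s\one$, where $c<s<g(X)$. So $x$ is a maximizer.
\end{proof}

We also need an elementary fact about Euclidean space.

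\begin{lem}
\label{lem_cone}
Let $P\subsetneq\R^n$ be a closed set with $P+P\subset P$ and $P\cup(-P)=\R^n$. Then $P=\{v\mid L(v)\geq0\}$ for some nonzero linear function $L$.
\end{lem}

\begin{proof}
Let $v\in P$, and let $k$ be a positive integer. If $v/k\notin P$, then $-v/k\in P$, and so $v/k=v+(k-1)(-v/k)\in P$, a contradiction. Thus $P$ is stable under positive rational multiples, and it is a closed convex cone. Since $P\neq\R^n$, it lies in a half-space $\{L\geq0\}$. The set $\{L>0\}$ does not meet $-P$, so it lies in $P$, and so does its closure.
\end{proof}

\subsection{Proofs of Theorems \ref{thm_bands} and \ref{thm_cons}}

We first note a property of \eqref{eq_path}. If $g(X)\in[c,c')$, the path is continuous and nondecreasing, starts at $c\one\in X$, and eventually leaves $X$. So its largest feasible point exists and is weakly efficient.

\begin{proof}[\bf Proof of the representations]
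Under the axioms of either theorem, all standards are continuous. Let $C$ be the set of $s\in[0,\infty]$ such that the constant function $s$ is a standard. It is closed and contains $0$ and $\infty$. The bands are the connected components of its complement.

\medskip\noindent
\textbf{Step 1. The data of a band.}

Let $s$ belong to a band $I$, and take a standard $\lambda$ with $\lambda(\zero)=s$. It is not constant. By Lemma \ref{lem_std}(i), the set
\[
P=\{v\in\R^2\mid\lambda(\,\cdot+v)\geq\lambda\}
\]
satisfies the hypotheses of Lemma \ref{lem_cone}. Hence $\lambda=\zeta\circ L$ for a nonzero linear function $L$ and a continuous nondecreasing function $\zeta$. The constants $c=\inf\zeta$ and $c'=\sup\zeta$ are limits of translates of $\lambda$, so they belong to $C$. No constant strictly between them is comparable with $\lambda$. Since $s\in[c,c']\setminus C$, we obtain $I=(c,c')$.

By Lemma \ref{lem_std}(iii), the coefficient of $\alpha$ in $L$ is nonnegative. If it is positive, normalize $L(\alpha,\beta)=\alpha+q\beta$ and make $I$ an additive band, with $u$ as in Lemma \ref{lem_use}(ii). Otherwise $L(\alpha,\beta)=q\beta$ with $q\neq0$, and we make $I$ a path band with $h(t)=\zeta(\log t)$, $h(0)=c$, and $h(\infty)=c'$. Under \textit{consistency}, $\lambda$ does not depend on $\beta$, so the band is additive and $q=0$.

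\medskip\noindent
\textbf{Step 2. The band system represents $F$.}

Let $X$ be non-level and $x=F(X)$. By Lemma \ref{lem_use}(i), $x$ is comparable with $s\one$ for every finite $s\in C$. If $g(X)\in C$, then $x=g(X)\one$, because both vectors are efficient.

Now let $g(X)$ lie in the band $(c,c')$. Since $c\one$ is not weakly efficient, $x\geq c\one$. Since $c'\one\notin X$, we also have $x\leq c'\one$. If the band is additive, Lemma \ref{lem_use}(ii) gives \eqref{eq_add}. If it is a path band, then for every $t\geq0$ the function $(\alpha,\beta)\mapsto h(te^{q\beta})$ is a translate of $\lambda$ or the constant $c$, and hence is a standard. By Lemma \ref{lem_use}(i), $x$ is comparable with the largest feasible point of \eqref{eq_path}. Both vectors are efficient, so they are equal.
\end{proof}

\begin{proof}[\bf Proof of the converses]
Given a band system, define $F$ on all problems as follows. If $g(X)\in[c,c')$ for some band $(c,c')$, use \eqref{eq_add} or \eqref{eq_path} for that band, and in \eqref{eq_add} take the maximizer of least Euclidean norm. Otherwise let $F(X)=g(X)\one$. If the objective in \eqref{eq_add} is identically $-\infty$ on the constraint set, then $g(X)=c$ and this definition gives $c\one$. If $X$ is non-level and $g(X)=c$, it also gives $c\one$. So the system represents $F$.

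\textit{Anonymity} is clear. A maximizer of \eqref{eq_add} with finite value has a coordinate below $c'$, which could be raised if the maximizer were not weakly efficient. Thus \textit{weak Pareto} holds in all cases. Moreover, for every finite $s$ that lies in no band,
\begin{equation}
\label{eq_sand}
g(X)\geq s\ \Longrightarrow\ F(X)\geq s\one,\qquad g(X)<s\ \Longrightarrow\ F(X)\leq s\one.
\end{equation}

To verify \textit{conditional consistency}, let $x=F(X)$, and let $X'=X^x_M$ be a problem with abilities proportional to $b_M(X)$. If $x=s\one$ with $s$ in no band, then $g(X')\geq s$ and \eqref{eq_sand} applies. Otherwise $x$ is determined by a band $(c,c')$, with finite value if the band is additive, and $g(X')\geq c$. If $g(X')\geq c'$, then $F(X')\geq c'\one\geq x_M$. If not, the same band applies to $X'$. In an additive band, the weights of the members of $M$ change by a common factor. So $z$ is a maximizer for $X'$ exactly when $(z,x_{N\setminus M})$ is one for $X$, and $F(X')=x_M$. In a path band, $x_M$ is a feasible point on the path for $X'$, so $F(X')\geq x_M$. When all exponents are zero, this argument does not use proportionality and proves \textit{consistency}.

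To verify \textit{weak continuity}, let $X^k\to X$ with $X$ strictly convex, and let $x'$ be a limit point of $F(X^k)$. Every element of $X$ that is not weakly efficient belongs to $X^k$ for large $k$. Hence $x'$ is weakly efficient in $X$ and $g(X^k)\to g(X)$. Also $b(X^k)\to b(X)$. If $g(X)$ lies in no band, $x'$ is comparable with $F(X)$ by \eqref{eq_sand}. If it lies in a path band, $x'$ is on the path for $X$ and is again comparable with $F(X)$. In both cases $x'=F(X)$, since $X$ is non-level. If $g(X)$ lies in an additive band, let $W$ be the objective for $X$. Passing to the limit gives $W(x')\geq W(z)$ for every $z\in X\cap[c,c']^N$ that is not weakly efficient. These vectors are dense in $X\cap[c,c']^N$, so $x'$ is a maximizer. The maximizers form a convex set of weakly efficient vectors, so there is only one.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

\begin{lem}
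\label{lem_hom}
Suppose that $F$ also satisfies \textit{homogeneity} and at least one of \textit{weak continuity}, \textit{scale invariance}, and \textit{consistency}. Then $F$ agrees on all regular problems with an isoelastic rule or with a lexicographic proportional rule. Under \textit{consistency}, $q=0$ or $p=0$, respectively. Under \textit{scale invariance}, $q=\eta-1$ or $p=1$, respectively.
\end{lem}

\begin{proof}
By \textit{homogeneity}, positive multiples of observations are observations, so positive multiples of standards are standards. Take a standard $\lambda$ with $\lambda(\zero)=1$. It is continuous, and by Lemmas \ref{lem_std}(i) and \ref{lem_cone},
\[
P=\{(v,t)\in\R^2\times\R\mid e^t\lambda(\,\cdot+v)\geq\lambda\}
\]
is a half-space. Since $(\zero,-1)\notin P$, its boundary has the form $\{(v,t)\mid t=-\sigma v_1-\kappa v_2\}$. On the boundary, both $(v,t)$ and $-(v,t)$ belong to $P$, so the defining inequality is an equality. Therefore
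\[
\lambda(\alpha,\beta)=e^{\sigma\alpha+\kappa\beta}.
\]
By Lemma \ref{lem_std}(iii), $0\leq\sigma\leq1$, and $\kappa=0$ under \textit{consistency}. Under \textit{scale invariance}, $F(E(s,1))=(s,se)$, and this observation is comparable with $(1,e^{2\sigma+\kappa})$ for every $s>0$. Hence $2\sigma+\kappa=1$.

Let $X$ be regular, $x=F(X)$, and $b=b(X)$. If $\sigma>0$, apply Lemma \ref{lem_use}(ii) with $\zeta(\tau)=e^{\sigma\tau}$ and $(c,c')=(0,\infty)$. Here $\mu(s)=s^{1-1/\sigma}$, so \eqref{eq_iso} holds with $\eta=1/\sigma-1$ and $q=\kappa/\sigma$. The equation $2\sigma+\kappa=1$ becomes $q=\eta-1$.

If $\sigma=0$, put $p=\kappa$, and let $x^*$ be the outcome of the lexicographic proportional rule. Suppose that $M=\{i\mid x_i\neq x^*_i\}$ is nonempty. We claim that
\[
\min_{i\in M}x_i/b_i^p<\min_{i\in M}x^*_i/b_i^p.
\]
Otherwise, all the ratios on $M$ at the midpoint of $x$ and $x^*$ would exceed the right-hand side, and the midpoint would be lexicographically better than $x^*$. Choose $t$ strictly between the two minima, and let $y=t\,b_M^p$. Since $y\ll x^*_M\in X^x_M$, the vector $y-x_M$ is inward. Some $i\in M$ has $y_i>x_i$. Apply Lemma \ref{lem_test} to the standard $t\lambda$, with $\alpha_j=0$ for $j\neq i$. Letting $\alpha_i\to-\infty$ gives a contradiction. Hence $x=x^*$.
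\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm_main}]
The first assertion of (ii) follows from Lemma \ref{lem_hom}. For the second, apply the construction in the converse of Theorem \ref{thm_bands} to the single band $(0,\infty)$. Take $u=u_\eta$ with exponent $q$, or $h(t)=t$ with exponent $p$. The resulting rules are clearly homogeneous.

We turn to (i). The proportional rules satisfy \textit{continuity}, since the largest feasible multiple of a positive vector depends continuously on the vector and on the problem. The isoelastic rules with $\eta>0$ satisfy it too, because the continuity argument for additive bands used strict convexity only to make the maximizer unique.

Conversely, let $F$ satisfy the axioms of (i). By (ii), it agrees on non-level problems with an isoelastic or a proportional rule. Suppose that $\eta=0$. For $z\in\R^2_{++}$ with $z_1+z_2=1$ and small $\varepsilon>0$, the problem $\cch\{(1,0),(0,1),(1+\varepsilon)z\}$ is non-level and has equal abilities, so $F$ selects $(1+\varepsilon)z$. By \textit{continuity}, $F$ selects every such $z$ in $\cch\{(1,0),(0,1)\}$, which is absurd. Hence $F$ agrees with one of the rules in (i) on non-level problems.

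Finally, non-level problems are dense. If $\gamma_X(z)=\min\{t\geq0\mid z\in tX\}$, then the problems $\{z\geq\zero\mid\gamma_X(z)+\varepsilon\sum_i z_i\leq1\}$ are non-level and converge to $X$ as $\varepsilon\to0$. Both rules are continuous, so they agree everywhere.
\end{proof}

Each of the following rules satisfies exactly four of the five axioms in part (i).

\begin{example}
The rule $F(X)=\zero$ violates \textit{weak Pareto}.
\end{example}

\begin{example}
The rule that maximizes $\sum_{i\in N}i\log x_i$ violates \textit{anonymity}.
\end{example}

\begin{example}
The rule that maximizes $\sum_{i\in N}\log(1+x_i)$ violates \textit{homogeneity}.
\end{example}

\begin{example}
The lexicographic KS rule violates \textit{continuity}. It agrees with the KS rule on non-level problems, but not on $\cch\{(1,1,0),(0,1,1)\}$.
\end{example}

\begin{example}
The rule that selects the largest feasible multiple of $b(X)+(\sum_i b_i(X))\one$ violates \textit{conditional consistency}. Indeed, on the triangles $\cch\{(b_1,0),(0,b_2)\}$, every rule in part (i) makes $x_1/x_2$ a fixed power of $b_1/b_2$, and this rule does not.
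\end{example}

\subsection{Proofs of Theorem \ref{thm_si} and Proposition \ref{prop_none}}

\begin{proof}
Under \textit{strong Pareto} every problem is regular, so both lists of rules follow from Lemma \ref{lem_hom}.

For the converses, break ties in the relative utilitarian rule by minimizing $\sum_i(x_i/b_i(X))^2$, and in the utilitarian rule by minimizing $\sum_i x_i^2$. Each listed rule then selects the unique best feasible vector according to an ordering of the vectors $(x_i/b_i(X))_i$ in Theorem \ref{thm_si}, or of the vectors $x$ in Proposition \ref{prop_none}. These orderings are symmetric, strictly increasing, and invariant under multiplication by a positive scalar. A comparison of two vectors is also unaffected by deleting coordinates in which they agree. The axioms follow from these properties.

The rules in Theorem \ref{thm_si}(i) give everyone a positive utility because $u_\eta'(s)\to\infty$ as $s\to0$, and the lexicographic KS rule does so by definition. Every relative utilitarian rule selects $(1,1,0)$ in $\cch\{(1,1,0),(0,0,1)\}$. This proves the last assertion of Theorem \ref{thm_si}.
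\end{proof}

\subsection{Proof of Proposition \ref{prop_ends}}

\begin{proof}
By Theorem \ref{thm_si}, we have to exclude $\eta\in(0,\infty)$. Let $x=(3/4,3/4+\varepsilon)$, $\pi=x^{-\eta}$, and $X=\{z\in[0,1]^2\mid\pi\cdot z\leq\pi\cdot x\}$. For small $\varepsilon>0$, we have $b(X)=\one$ and $F(X)=x$. The problem $\cch(X+\one)$ has equal abilities, and $x+\one$ lies in the relative interior of an edge with normal $\pi$. The gradient of the objective there is proportional to $(x+\one)^{-\eta}$, which is not proportional to $\pi$. So $x+\one$ is not selected, and the axiom fails.

Conversely, the efficient vectors of $\cch(X+s\one)$ are those of $X$ shifted by $s\one$. This shift preserves the lexicographic ranking, the ranking by sums, and the ranking by sums of squares among vectors with the same sum. Hence the lexicographic KS rule and the relative utilitarian rule of the previous proof satisfy all five axioms.
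\end{proof}

\end{document}
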